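# Exact complete positivity of truncated hierarchy equations of motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the hierarchy equations of motion for a finite quantum system in a bosonic bath with a strictly positive noise spectrum induce exactly completely positive dynamics, at all times and for any coupling strength, once the truncation exceeds a finite depth. Conversely, a spectrum with a negative value leads, for a suitable two-level system, to negative probabilities at every depth. For weak coupling we give an explicit sufficient depth and show that it must, in general, grow with the dimension of the system.

## 1. Introduction

An equation of motion for an open quantum system predicts valid probabilities, also in the presence of an entangled partner, only if its dynamical map is completely positive (CP). For an environment without memory this can be read off from the equation: the matrix of rates in the Lindblad form has to be positive semi-definite [1, 2].

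Environments with memory are routinely described by hierarchy equations of motion (HEOM) [3, 4], which couple the system state to infinitely many auxiliary operators. Every computation retains only finitely many of them. This truncation can destroy positivity and even stability [5–7].

Witt, Rudnicki, Tanimura and Mintert [8] derived sufficient conditions for a finite HEOM to be CP. Their method requires a monotonically decreasing quadratic function, which has to be constructed separately for each equation. For a truncated spin-boson hierarchy they found a violation of complete positivity and bounded its duration and size.

More is known about the infinite hierarchy. A Gaussian influence functional with a positive kernel defines a CP map [9], and Müller and Strunz [10] showed that an infinite HEOM with a non-negative spectrum is equivalent to a Lindblad equation with pseudomodes. This equivalence does not establish positivity once the hierarchy is cut off. For truncations with a Schur-complement terminator, Vadimov [11] proved convergence of the spectrum, as well as stability under the assumption that the infinite hierarchy is stable and gapped. Convergence and stability do not imply complete positivity, however. The exact map starts on the boundary of the set of CP maps, where an arbitrarily small error can produce a negative probability.

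In this article we show that the violation is *exactly zero* beyond a finite depth. The only requirement is positivity of the noise spectrum, an explicit rational function of the coefficients of the HEOM. The result concerns the standard hierarchies of Gaussian bosonic baths rather than the arbitrary phenomenological equations that are also admitted in [8]. For these hierarchies it replaces case-by-case certificates and bounds on the violation by one sharp criterion.

Section 2 states the criterion, proves its necessity, and proves its sufficiency on bounded time intervals. Section 3 extends sufficiency to all times. Section 4 quantifies the required depth and revisits the spin-boson example of [8], before we conclude in section 5.

## 2. A spectral condition for complete positivity

By a *system* we mean a Hamiltonian $H$ and Hermitian coupling operators $Q_1,\dots,Q_r$ on $\mathbb C^d$. The HEOM reads

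$$
\dot\varrho_n=\Big(\mathcal L_0-\sum_k n_k\gamma_k\Big)\varrho_n+\sum_k\Big(\sqrt{n_k+1}\,\Phi_k\varrho_{n+e_k}+\sqrt{n_k}\,\Theta_k\varrho_{n-e_k}\Big). \tag{1}
$$

Here $n$ is a multi-index with finitely many components, and $\gamma_0\equiv\min_k\operatorname{Re}\gamma_k>0$. With $X^L\varrho=X\varrho$, $X^R\varrho=\varrho X$ and $X^\times=X^L-X^R$, the generators are

$$
\begin{aligned}
\mathcal L_0&=-iH^\times-\tfrac12\sum_{aa'}\Gamma_{aa'}Q_a^\times Q_{a'}^\times,\\
\Phi_k&=-i\sum_a u_{ka}Q_a^\times,\qquad
\Theta_k=-i\sum_a\big(v_{ka}Q_a^L-\tilde v_{ka}Q_a^R\big).
\end{aligned} \tag{2}
$$

The real symmetric matrix $\Gamma$ describes white noise and may vanish. The other coefficients expand the bath correlation matrix and its complex conjugate,

$$
C_{aa'}(t)=\sum_k u_{ka}v_{ka'}e^{-\gamma_kt},\qquad
\overline{C_{aa'}(t)}=\sum_k u_{ka}\tilde v_{ka'}e^{-\gamma_kt}\qquad(t>0).
$$

With $C(-t)=C(t)^\dagger$, the *noise spectrum* is the Hermitian, rational $r\times r$ matrix

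$$
S(\omega)=\Gamma+\int_{-\infty}^\infty e^{i\omega t}C(t)\,dt . \tag{3}
$$

As in [8], bold symbols refer to the extended state $\boldsymbol\varrho=\sum_n\varrho_n\otimes|n)$, with norm $\|\boldsymbol\varrho\|^2=\sum_n\operatorname{tr}\varrho_n^\dagger\varrho_n$. In terms of bosonic ladder operators acting on $|n)$ (see e.g. [12]), the generator of (1) is

$$
\mathbf L=\mathcal L_0+\sum_k\big(-\gamma_k\mathbf b_k^\dagger\mathbf b_k+\Phi_k\mathbf b_k+\Theta_k\mathbf b_k^\dagger\big). \tag{4}
$$

The operator $\mathbf n=\sum_k\mathbf b_k^\dagger\mathbf b_k$ counts the level, and $\boldsymbol\Pi_N$ projects on $\mathbf n\le N$. Truncation at depth $N$ sets all higher levels to zero, so that the generator becomes $\mathbf L_N=\boldsymbol\Pi_N\mathbf L\boldsymbol\Pi_N$. For initially vanishing auxiliary operators, the system evolves with the trace-preserving map $\Lambda_N(t)=(0|e^{t\mathbf L_N}|0)$. The map of the infinite hierarchy is denoted by $\Lambda(t)$.

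Time is measured in a fixed unit, and $c,c'$ denote positive constants that may change from line to line.

### 2.1. The criterion

We will prove the following two statements.

**(i)** *If $S(\omega)$ is positive definite for every real $\omega$, then every system has a finite depth $N_0$ such that $\Lambda_N(t)$ is CP for all $N\ge N_0$ and all $t\ge0$.*

**(ii)** *If $S(\omega)$ has a negative eigenvalue for some real $\omega$, then there are a two-level system and a time $t$ such that $\Lambda_N(t)$ fails to be positive for every $N\ge1$.*

In (i), the spectrum may tend to zero as $|\omega|\to\infty$. No assumption is made on coupling strength, symmetries or relaxation. On bounded time intervals, the spectrum may also have zeros:

**(i′)** *If $S\ge0$ and $\det S$ does not vanish identically, then for every system and every $T$ there is an $N_0$ such that $\Lambda_N(t)$ is CP for all $N\ge N_0$ and $0\le t\le T$.*

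These statements characterize the condition $S\ge0$ in two ways. First, it holds if and only if the conclusion of (i) holds after the replacement $\Gamma\to\Gamma+\varepsilon\mathbb I$, for every $\varepsilon>0$. Second, for independent baths (diagonal $S$), it holds if and only if the conclusion of (i′) does, since baths with identically vanishing spectrum can be dropped. The spectrum thus takes the role of the matrix of rates in the Lindblad theorem.

### 2.2. Geometric interpretation

The CP maps whose Kraus operators lie in a given operator space form a face of the cone of all CP maps. We will identify one face whose linear span contains the exact trajectory and all truncated ones. No truncation error can point out of this span.

The exact trajectory starts on the boundary of that face. Its distance from the boundary grows at least like a fixed power of $t$, whereas the truncation error is of order $t^{2N+2}$. Afterwards the trajectory never returns to the boundary, not even for $t\to\infty$. A sufficiently deep truncation therefore stays inside the face. The main work is to exclude a return to the boundary.

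### 2.3. The relevant operator space and the truncation error

Let $\mathfrak A$ be the unital algebra generated by all $Q_a(s)=e^{iHs}Q_ae^{-iHs}$, or equivalently by all $Q_a^{(j)}=(H^\times)^jQ_a$. It is closed under adjoints and invariant under $H^\times$.

Every derivation of such an algebra is inner. Hence $H=H_1+H_2$ with Hermitian $H_1\in\mathfrak A$ and $H_2$ commuting with $\mathfrak A$. The part $H_2$ only composes $\Lambda_N(t)$ with a unitary map, and we can assume $H\in\mathfrak A$. For a basis $\mu_i$ of $\mathfrak A$ we then have

$$
\Lambda_N(t)\varrho=\sum_{ij}[\chi_N(t)]_{ij}\,\mu_i\varrho\mu_j^\dagger , \tag{5}
$$

and likewise a matrix $\chi(t)$ for $\Lambda(t)$. We need to show $\chi_N(t)\ge0$.

The coefficients in (5) are determined by products within $\mathfrak A$ and do not depend on its representation. We can therefore remove multiplicities and take $\mathfrak A$ to be the algebra of all block-diagonal matrices on $\bigoplus_\alpha\mathbb C^{d_\alpha}$. We denote the block projectors by $\mathbb I_\alpha$ and choose the $\mu_i$ orthonormal. The *sectors* $\mathbb I_\alpha\varrho_n\mathbb I_{\alpha'}$ evolve independently, and the *block traces* $\operatorname{tr}(\mathbb I_\alpha\varrho_0)$ are conserved at every depth.

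Next, we expand the propagator in the terms of (4) that contain the $Q_a$ and apply Wick's theorem to the ladder operators. In the interaction picture, $\Lambda(t)$ becomes a time-ordered sum over white-noise insertions and *arcs*. An arc from $s'$ to $s>s'$ contributes

$$
-\sum_{aa'}Q_a^\times(s)\Big[C_{aa'}(s-s')\,Q^L_{a'}(s')-\overline{C_{aa'}(s-s')}\,Q^R_{a'}(s')\Big]. \tag{6}
$$

This is the expansion of the Feynman–Vernon functional [13]. Truncation deletes precisely the terms in which more than $N$ arcs cover a common time. Thus $\Lambda_N$ depends on the bath only through $C$ and $\Gamma$. Every term preserves Hermiticity, so $\chi_N$ is Hermitian.

For later use we replace $Q_a$ by $\lambda Q_a$, with $\lambda=1$ unless stated otherwise. With $\theta=\min(t,1)$, the truncation error satisfies

$$
\|\chi_N(t)-\chi(t)\|\le c\lambda^2t\theta\;\frac{(c\lambda^2\theta^2)^N}{N!}\;e^{c\lambda^2t}, \tag{7}
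$$

where $c$ is independent of $N$, $t$ and $\lambda$.

To see this, note that an arc has weight at most $c\lambda^2e^{-\gamma_0(s-s')}$. In each deleted term, select $N+1$ arcs with a common time. Integrating over the one that opens last gives the first factor in (7). The other $N$ cover its opening time and give the second factor. Summing without restriction over all further arcs and white-noise insertions gives the third. The same bounds show that all these series converge absolutely.

### 2.4. Complete positivity on bounded time intervals

We use a Kraus representation of $\Lambda(t)$ of the kind derived in [9, 14, 15], and include sources that will be needed in section 3. For bounded functions $g,g'$ with values in $\mathbb C^r$, let $\mathbf U_t[g,g']$ be the propagator on $[0,t]$ of

$$
\mathbf L+\sum_a\big(g_a(s)Q_a^L+\overline{g_a'(s)}\,Q_a^R\big), \tag{8}
$$

and let $\Lambda_t[g,g']=(0|\mathbf U_t[g,g']|0)$.

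Let $\mathsf T$ replace commuting symbols $q_a(s)$ by the operators $Q_a(s)$, with later times to the left. We define

$$
\begin{aligned}
\phi&=\int_0^t\!ds\int_0^s\!ds'\,q(s)^{\top}C(s-s')q(s')+\frac12\int_0^t\!ds\,q(s)^\top\Gamma q(s),\\
K_m[g](s_1,\dots,s_m)&=e^{-iHt}\,\mathsf T\Big\{e^{\int_0^t g\cdot q-\phi}\,q(s_1)\otimes\dots\otimes q(s_m)\Big\}.
\end{aligned} \tag{9}
$$

The factor $e^{-\phi}$ collects the arcs and white-noise terms that act entirely from the left. Those that act entirely from the right give its adjoint. The remaining ones connect left and right through the kernel $\Gamma\delta(s-s')+C(s-s')$, that is, through the form

$$
\langle h,h'\rangle_S=\int\frac{d\omega}{2\pi}\,\hat h(\omega)^\dagger S(\omega)\hat h'(\omega),\qquad \hat h(\omega)=\int e^{i\omega s}h(s)\,ds .
$$

For $S\ge0$ this form defines a one-particle Hilbert space. To each linear functional $\ell$ on $\mathfrak A$ we assign the vector

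$$
\Psi_\ell[g]=\bigoplus_{m\ge0}\frac{\ell(K_m[g])}{\sqrt{m!}}
$$

in the associated symmetric Fock space, with $K_m$ extended by zero outside $[0,t]^m$. For $\ell=\langle\xi|\cdot|\eta\rangle$ we write $\Psi_{\xi\eta}$. Expanding in the number $m$ of left-right connections gives

$$
\langle\xi|\,\Lambda_t[g,g'](|\eta\rangle\langle\eta'|)\,|\xi'\rangle=\big\langle\Psi_{\xi'\eta'}[g'],\Psi_{\xi\eta}[g]\big\rangle , \tag{10}
$$

and correspondingly $\sum_{ij}\chi_{ij}(t)\,\ell(\mu_i)\overline{\ell(\mu_j)}=\|\Psi_\ell[0]\|^2$.

Under the assumptions of (i′), *the matrix $\chi(t)$ is positive definite for every $t>0$.*

To prove this, suppose that $\Psi_\ell[0]=0$. Since $S(\omega)>0$ except at finitely many frequencies, all functions $\ell(K_m[0])$ vanish almost everywhere. For each ordering of the times they are continuous up to the boundary, so they vanish everywhere, including in the limit of coinciding times.

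Now insert $1=e^{\phi}e^{-\phi}$ under $\mathsf T$ and expand $e^\phi$. For $0<s_1<\dots<s_m<t$, this expresses

$$
\ell\big(e^{-iHt}Q_{a_m}(s_m)\cdots Q_{a_1}(s_1)\big)
$$

as an absolutely convergent sum of integrals of the functions $\ell(K_{m+2j}[0])$. It therefore vanishes, and by analyticity it vanishes for all real $s_1,\dots,s_m$. These products span $\mathfrak A$, so $\ell=0$.

After rescaling all integration variables by $t$, the series of section 2.3 converges locally uniformly for complex $t$. Hence $\chi(t)$ is entire, and $\det\chi(t)$ vanishes at $t=0$ to some finite order $\kappa$. As $\chi$ is bounded on $[0,T]$ and positive definite on $(0,T]$, there is a constant $c_T>0$ with

$$
\chi(t)\ge c_T\,t^\kappa\,\mathbb I\qquad(0\le t\le T). \tag{11}
$$

For $2N+2\ge\kappa$, the right-hand side of (7) divided by $t^\kappa$ is at most $ce^{cT}T^{2N+2-\kappa}c^N/N!$. This is smaller than $c_T$ for all sufficiently large $N$, which proves (i′).

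### 2.5. Necessity of the condition

To prove (ii), let $\zeta^\dagger S(\Omega)\zeta<0$ for some $\zeta\in\mathbb C^r$. We choose $H=\Omega\sigma_z/2$ and $Q_a=\lambda(\zeta_a\sigma_-+\bar\zeta_a\sigma_+)$. All terms with a single arc are retained for $N\ge1$, so that

$$
\langle\downarrow|\Lambda_N(t)(|\uparrow\rangle\langle\uparrow|)|\downarrow\rangle
=\lambda^2\int\frac{d\omega}{2\pi}\,\frac{4\sin^2[(\omega-\Omega)t/2]}{(\omega-\Omega)^2}\,\zeta^\dagger S(\omega)\zeta+O(\lambda^4).
$$

For fixed $t$, the remainder is bounded uniformly in $N$ by the estimates of section 2.3. The integral divided by $t$ tends to $\zeta^\dagger S(\Omega)\zeta$ as $t\to\infty$. We fix $t$ such that the integral is negative and then take $\lambda$ small. The transition probability is then negative for all $N\ge1$.

### 2.6. Example: the Drude–Lorentz bath

For the spectral density $J(\omega)=2E_r\gamma\omega/(\omega^2+\gamma^2)$ at inverse temperature $\beta$, with $\beta\gamma\notin2\pi\mathbb Z$, the correlation function contains the Matsubara terms $C_ke^{-\omega_kt}$, where

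$$
\omega_k=\frac{2\pi k}{\beta},\qquad C_k=\frac{4E_r\gamma\,\omega_k}{\beta(\omega_k^2-\gamma^2)} .
$$

The widely used HEOM of Ishizaki and Tanimura [16] replaces the terms with $k>k_0$ by white noise of strength $\Gamma=2\sum_{k>k_0}C_k/\omega_k$. Its spectrum is

$$
S(\omega)=\frac{2J(\omega)}{1-e^{-\beta\omega}}+\sum_{k>k_0}\frac{2C_k\,\omega^2}{\omega_k(\omega_k^2+\omega^2)} .
$$

This is strictly positive whenever $\omega_{k_0+1}>\gamma$. Statement (i) then applies to every finite system coupled to independent baths of this type, for any reorganization energy $E_r>0$.

## 3. Extension to arbitrarily long times

We now assume $S(\omega)>0$ for all real $\omega$. The goal is to show that $\chi(t)$ has a positive definite limit and that $\chi_N(t)$ remains close to $\chi(t)$ forever. The first property is a counterpart, for dynamics with memory, of the relaxation theorems of Spohn and Frigerio [17, 18].

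### 3.1. The undamped part of the hierarchy

Appendix A shows that $\mathbf U_N(t)=e^{t\mathbf L_N}\boldsymbol\Pi_N$ converges in norm for each $t>0$. The limit $e^{t\mathbf L}$ is a strongly continuous semigroup that is compact for $t>0$.

This semigroup is bounded. By (10), the operator $\varrho(s)=\Lambda_s[g,g](|\eta\rangle\langle\eta|)$ is positive. Its trace changes at the rate $2\sum_a\operatorname{Re}g_a(s)\operatorname{tr}(Q_a\varrho(s))$. For unit vectors $\xi,\eta$, Grönwall's inequality gives

$$
\|\Psi_{\xi\eta}[g]\|\le\exp\Big(\sum_a\|Q_a\|\int_0^t|g_a(s)|\,ds\Big). \tag{12}
$$

The vectors $|x)=\exp(\sum_kx_k\mathbf b_k^\dagger)|0)$ and $(y|=(0|\exp(\sum_ky_k\mathbf b_k)$ span dense subspaces. For them, Wick's theorem yields

$$
(y|\mathbf U_t[f,f']|x)=\exp\Big(\sum_kx_ky_ke^{-\gamma_kt}\Big)\,\Lambda_t[f+g,f'+g'], \tag{13}
$$

where $g,g'$ are obtained by inserting (2) into

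$$
\sum_a\big(g_aQ_a^L+\overline{g_a'}Q_a^R\big)=\sum_k\big(x_ke^{-\gamma_ks}\Phi_k+y_ke^{-\gamma_k(t-s)}\Theta_k\big). \tag{14}
$$

The integrals of $|g|$ and $|g'|$ are bounded independently of $t$. By (10), (12) and (13), every $(y|e^{t\mathbf L}|x)$ is thus bounded in $t$.

A compact semigroup is the sum of an exponentially decaying part and finitely many terms $t^je^{zt}$, with $\operatorname{Re}z\ge0$ and coefficients of finite rank [19]. The bound just obtained excludes all growing terms. Hence

$$
e^{t\mathbf L}=e^{t\mathbf L}\mathbf P+O(e^{-ct}), \tag{15}
$$

where $\mathbf P$ is a spectral projector of finite rank, on whose range $\mathbf L$ is diagonalizable with purely imaginary eigenvalues. We write $\mathbf P_{\alpha\alpha'}$ for its part in a given sector. The operator $e^{t\mathbf L}\mathbf P$ is also defined for negative $t$. By recurrence of finitely many phases, there is a sequence $\tau\to\infty$ along which $e^{\tau\mathbf L}\to\mathbf P$ in norm.

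### 3.2. Probing the undamped part with pulses

A *pulse* is a smooth function $f$ with values in $\mathbb C^r$ and compact support in some interval $(0,T)$. Its effect on the undamped part is

$$
\mathbf T_f=e^{-T\mathbf L}\mathbf P\,\mathbf U_T[f,-f]\,\mathbf P ,
$$

which does not depend on the choice of $T$. Let $\mathcal T$ be the finite-dimensional span of all $\mathbf T_f$.

A *word* of duration $T$ is a finite product $\mathbf W$ of operators $Q_a^L$, $Q_a^R$ and $e^{s\mathbf L}$, in which the times $s\ge0$ add up to $T$. Words have two properties.

**(a)** *For a word of duration $T>0$, the operator $\mathbf W\mathbf P$ is a limit of linear combinations of the $\mathbf U_T[f,-f]\mathbf P$. In particular, $\mathbf P\mathbf W\mathbf P\in e^{T\mathbf L}\mathcal T$, which extends to $T=0$ by continuity.*

**(b)** *Let $\mathbf X$ be $\mathbf P$ or $\boldsymbol\Pi_0$. The span of all $\mathbf X\mathbf W\mathbf P$ contains $\mathbf X\mathbf B\mathbf P$ for every bounded operator $\mathbf B$ that acts within one sector and vanishes on all others.*

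To obtain (a), take $f=\sum_j\epsilon_jf_j$ with real $\epsilon_j$ and disjoint supports, and differentiate once with respect to each $\epsilon_j$ at zero. Concentrating the $f_j$ at given times inserts $Q_a^L-Q_a^R$ for real $f_j$, and $i(Q_a^L+Q_a^R)$ for imaginary $f_j$. Linear combinations and limits give all words. Property (b) is proved in appendix B.

Pulses can also be represented by bounded operators on the Fock space of section 2.4. This is where strict positivity of $S$ enters. Since $S^{-1}$ is rational and has no real poles, multiplying the Fourier transform of $\bar f$ by $S^{-1}$ defines a Schwartz function $h_f$ with $\langle h_f,h\rangle_S=\int f\cdot h$.

Let $A_f$ be the annihilation operator of $h_f$. For $f$ supported in $(0,t)$, definition (9) gives $e^{A_f}\Psi_\ell[g]=\Psi_\ell[g+f]$. The series converges because, at fixed $t$, the $m$-particle component of $\Psi_\ell[g]$ has norm $O(c^m/\sqrt{m!})$. The operator

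$$
E_f=e^{-A_f^\dagger}e^{A_f}=e^{\|h_f\|_S^2/2}\,e^{A_f-A_f^\dagger}
$$

is a multiple of a unitary, and its norm is invariant under time shifts of $f$. It satisfies

$$
\begin{gathered}
E_f^\dagger=E_{-f},\qquad E_fE_{f'}=e^{-\langle h_f,h_{f'}\rangle_S}E_{f+f'},\\
\langle\Psi_{\ell'}[g'],E_f\Psi_\ell[g]\rangle=\langle\Psi_{\ell'}[g'-f],\Psi_\ell[g+f]\rangle .
\end{gathered} \tag{16}
$$

By the Riemann–Lebesgue lemma, $\langle h_f,h_{f'}\rangle_S\to0$ when two pulses are moved far apart. Their operators then commute asymptotically in norm.

Fix $x,y$, unit vectors $\xi,\eta,\xi',\eta'$ and an integer $m$, and set $t=(m+3)\tau$. Let $E_f^{(j)}$, for $j=1,\dots,m$, belong to the pulse $f$ delayed by $(j+1)\tau$. With $g,g'$ from (14), put $\psi=\Psi_{\xi\eta}[g]$ and $\psi'=\Psi_{\xi'\eta'}[g']$. By (12), their norms are bounded independently of $m$ and $\tau$. Along the recurrence sequence $\tau\to\infty$,

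$$
\big\langle\psi',E^{(m)}_{f_m}\cdots E^{(1)}_{f_1}\psi\big\rangle
=\langle\xi|\Big[(y|\mathbf T_{f_m}\cdots\mathbf T_{f_1}|x)\big(|\eta\rangle\langle\eta'|\big)\Big]|\xi'\rangle+o(1), \tag{17}
$$

$$
\big\langle\psi,E^{(m)}_{f_m}\cdots E^{(1)}_{f_1}\psi\big\rangle
=\varphi_\tau\big(\mathbf T_{f_m}\cdots\mathbf T_{f_1}\big)+o(1), \tag{18}
$$

with a linear functional $\varphi_\tau$ that does not depend on the pulses.

Equation (17) follows from (10), (13), (15) and (16). For (18), use (10) and (16), and split the propagator at the times $\tau$ and $t-\tau$. In the middle interval the integral of $|g|$ tends to zero, so the middle propagator tends to $\mathbf T_{f_m}\cdots\mathbf T_{f_1}$. The two outer propagators contain no pulse and are uniformly bounded, because the semigroup and $\int|g|$ are. They define $\varphi_\tau$. If $\eta$ lies in block $\alpha$, then $\varphi_\tau$ involves only the sector $\alpha\alpha$.

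### 3.3. Commutativity of the pulses

*All operators $\mathbf T_f$ commute with each other.*

The proof adapts the averaging argument for Ryll-Nardzewski's theorem [20], according to which a random sequence is exchangeable if all its subsequences have the same distribution. For $z\in\mathbb C$, consider the Hermitian operator $Z=zE_f+\bar zE_{-f}$, and put $\mathbf Z=z\mathbf T_f+\bar z\mathbf T_{-f}$. We take $m=2l+1$ and compare the averages after and before the central position,

$$
D=\frac1l\sum_{j=l+2}^{2l+1}Z^{(j)}-\frac1l\sum_{j=1}^{l}Z^{(j)} .
$$

Unused positions carry the pulse $0$, for which $E_0=\mathbb I$ and $\mathbf T_0=\mathbf P$. By (18), the products $\langle Z^{(i)}\psi,Z^{(j)}\psi\rangle$ with $i\ne j$ therefore all equal $\varphi_\tau(\mathbf Z^2)+o(1)$. In $\|D\psi\|^2$ their signs add up to $-2l$, and there are $2l$ diagonal terms. Each product is bounded by $\|Z\|^2\|\psi\|^2$, so

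$$
\|D\psi\|^2\le\frac4l\|Z\|^2\|\psi\|^2+o(1).
$$

On the other hand, (17) shows that $\langle\psi',E^{(l+1)}_{f'}D\psi\rangle$ converges to a matrix element of $[\mathbf Z,\mathbf T_{f'}]$ that does not depend on $l$. This matrix element is at most $c/\sqrt l$ in modulus for every $l$, and hence vanishes. Since $x,y,\xi,\eta,\xi',\eta'$ are arbitrary, the commutator is zero. The choices $z=1$ and $z=i$ give $[\mathbf T_f,\mathbf T_{f'}]=0$.

### 3.4. The asymptotic map

We can now show that

$$
\lim_{t\to\infty}\Lambda(t)\varrho=\sum_\alpha\sigma_\alpha\operatorname{tr}(\mathbb I_\alpha\varrho), \tag{19}
$$

*where each $\sigma_\alpha$ is a state of full rank on $\mathbb C^{d_\alpha}$.* The proof has three steps.

First, every $\mathbf P_{\alpha\alpha'}$ has rank at most one. Delaying a pulse conjugates $\mathbf T_f$ with $e^{s\mathbf L}\mathbf P$, which implies $[\mathbf L\mathbf P,\mathcal T]\subseteq\mathcal T$. Since $\mathcal T$ is commutative, $\mathcal T+\mathbb C\,\mathbf L\mathbf P$ is a solvable Lie algebra. By Lie's theorem it has a common eigenvector in the range of each non-zero $\mathbf P_{\alpha\alpha'}$. By (a), this is an eigenvector of all $\mathbf P\mathbf W\mathbf P$. By (b), it is then an eigenvector of every linear map on that range, which must be one-dimensional. As the block trace is conserved, $\mathbf P_{\alpha\alpha}$ has rank exactly one and projects on a stationary extended state $\boldsymbol\sigma_\alpha$, whose level zero is a state $\sigma_\alpha$.

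Second, $\mathbf P_{\alpha\alpha'}=0$ for $\alpha\neq\alpha'$. Otherwise $\mathbf T_f$ acts as a number $z_f$ in the sector $\alpha\alpha$ and as a number $z'_f$ in the sector $\alpha\alpha'$. Choose $\xi,\eta$ in block $\alpha$, $\xi',\eta'$ in block $\alpha'$, and $x,y$ such that the corresponding matrix element of $\mathbf P$ is non-zero. By (18), the $m$ vectors $(E_f^{(j)}-z_f)\psi$ are asymptotically orthogonal. Their average thus has norm at most $c/\sqrt m+o(1)$. By (17), its scalar product with $\psi'$ converges to $z'_f-z_f$ times the chosen matrix element. Hence $z'_f=z_f$ for all pulses.

Adding a real multiple of $\mathbb I_{\alpha'}$ to $H$ shifts the eigenvalue of $\mathbf L$ on the range of $\mathbf P_{\alpha\alpha'}$ to zero, without changing $\mathfrak A$, $\mathbf P$ or $\mathbf T_f$. By (a), every $\mathbf P\mathbf W\mathbf P$ then acts as the same number in the two sectors. This contradicts (b), and (19) follows from (15).

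Third, $\sigma_\alpha$ has full rank. Suppose that $\langle\xi|\sigma_\alpha|\xi\rangle=0$ for a unit vector $\xi$ in block $\alpha$. By (10) and (19), $\|\Psi_{\xi\xi}[0]\|\to0$ as $t\to\infty$. For a pulse shifted to $(t-T,t)$, the expectation value of $E_f$ in this vector also tends to zero. By (16), this means

$$
\langle\xi|\big[(0|\mathbf U_T[f,-f]\,\boldsymbol\sigma_\alpha\big]|\xi\rangle=0 .
$$

By (a), the same holds with any word in place of $\mathbf U_T[f,-f]$. But (b) with $\mathbf X=\boldsymbol\Pi_0$ provides a combination of words that maps $\boldsymbol\sigma_\alpha$ to an extended state with level zero $|\xi\rangle\langle\xi|$. This is a contradiction.

The map (19) has the Kraus operators $\sigma_\alpha^{1/2}|i\rangle\langle j|$, with $i,j$ running through a basis of block $\alpha$. They span $\mathfrak A$, so $\lim_{t\to\infty}\chi(t)>0$. Together with section 2.4, this gives

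$$
\chi(t)\ge c\,\mathbb I\qquad\text{for all }t\ge1. \tag{20}
$$

### 3.5. Complete positivity of the truncated dynamics

By section 3.4, the kernel of $\mathbf P$ consists of the extended states with vanishing block traces. It is therefore invariant under every $\mathbf U_N(t)$, and it contains the range of $\mathbf U_N(t)-e^{t\mathbf L}$.

Choose $t_1$ such that $e^{t_1\mathbf L}$ has norm at most $1/4$ on this kernel. For large $N$, the norm of $\mathbf U_N(t_1)$ on it is at most $1/2$. The identity

$$
\mathbf U_N(jt_1)-e^{jt_1\mathbf L}=\sum_{i=0}^{j-1}\mathbf U_N(t_1)^{j-1-i}\big(\mathbf U_N(t_1)-e^{t_1\mathbf L}\big)\big(e^{t_1\mathbf L}\big)^i
$$

then bounds the left-hand side by $2\sup_s\|e^{s\mathbf L}\|\,\|\mathbf U_N(t_1)-e^{t_1\mathbf L}\|$, for all $j$ at once. On level-zero initial states, $\mathbf U_N(s)\to e^{s\mathbf L}$ uniformly for $0\le s\le t_1$. Writing $t=jt_1+s$, we obtain

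$$
\sup_{t\ge0}\|\chi_N(t)-\chi(t)\|\to0 .
$$

For all sufficiently large $N$, (20) now gives $\chi_N(t)>0$ for $t\ge1$, while (i′) covers $0\le t\le1$. This completes the proof of (i).

## 4. Quantifying the required depth

Statement (i) does not specify $N_0$. For weak coupling, a sufficient depth follows from counting commutators.

### 4.1. An explicit depth for weak coupling

In the spirit of Hörmander's bracket condition [21], we assign to a monomial $M=Q_{a_m}^{(j_m)}\cdots Q_{a_1}^{(j_1)}$ the weight $w(M)=\sum_i(2j_i+1)$, with $w(\mathbb I)=0$. Let $V_w$ be the span of the monomials of weight at most $w$, and let $\nu$ be the smallest weight with $V_\nu=\mathfrak A$.

If $V_{w+2}=V_w$, then $V_w$ is invariant under $H^\times$ and all $Q_a^L$, and thus equals $\mathfrak A$. The dimension therefore grows at least every second step, and $\nu\le2(d^2-1)$.

For a strictly positive rational spectrum there is an integer $p\ge0$ with $S(\omega)\ge c(1+\omega^2)^{-p}\,\mathbb I$. If $\Gamma>0$, one can take $p=0$.

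**(iii)** *Let $S(\omega)>0$ for all real $\omega$. For every system there is a $\lambda_0>0$ such that, with couplings $\lambda Q_a$ and $0<\lambda\le\lambda_0$, the map $\Lambda_N(t)$ is CP for all $t\ge0$ and all*

$$
N\ge(p+1)\,\nu . \tag{21}
$$

For $\nu=0$ the dynamics is unitary, so let $\nu\ge1$. We treat the times before and after $\varepsilon/\lambda^2$ separately, where $\varepsilon\le1$ is a small constant and $\lambda^2\le\varepsilon$.

#### 4.1.1. Times $t\le\varepsilon/\lambda^2$

We first establish

$$
\chi(t)\ge c\,\lambda^{2\nu}\theta^{(2p+1)\nu}\,\mathbb I, \tag{22}
$$

with $c$ independent of $\lambda$, $t$ and of sufficiently small $\varepsilon$.

For $t>0$ and $\ell\ne0$, put $z_M=\theta^{w(M)/2}\ell(e^{-iHt}M)$, and normalize $\ell$ such that $\max_{w(M)\le\nu}|z_M|=1$. Since $V_\nu=\mathfrak A$, we have $\|\ell\|\le c\,\theta^{-\nu/2}$. Consequently $|z_M|\le c^{\,w(M)+1}$ for all monomials. For each ordering of the variables $s_i\in[0,1]$, the functions

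$$
F_m(s_1,\dots,s_m)=\theta^{m/2}\,\ell\big(e^{-iHt}\,\mathsf T\{q(\theta s_1)\otimes\dots\otimes q(\theta s_m)\}\big)
$$

are power series with the coefficients $z_M\prod_k(i^{j_k}/j_k!)$. In particular, $|F_m|\le c^{m+1}$.

The families $(z_M)$ that obey the normalization and the growth bound form a compact set in the product topology. The tuple $(F_0,\dots,F_\nu)$ depends continuously on $(z_M)$ and never vanishes on this set. There is therefore a finite list of smooth test functions $G$, each with compact support in some $(0,1)^m$ with $m\le\nu$, such that $|\int G\cdot F_m|\ge1$ always holds for one of them.

Let $\tilde F_m$ be obtained from $F_m$ by including $e^{-\lambda^2\phi}$ under $\mathsf T$. Then

$$
|\tilde F_m-F_m|\le c^{m+1}\big(e^{c\lambda^2\max(t,1)}-1\big).
$$

For $t\le1$, this holds because each factor $\phi$ adds two factors $\theta^{1/2}q(\theta s)$, integrated against a measure of bounded total weight. For $t\ge1$, it holds because $\|\ell\|\le c$ and each $\phi$ contributes at most $ct$. For small $\varepsilon$ we thus have $|\int G\cdot\tilde F_m|\ge1/2$.

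Now $\ell(K_m[0])(\theta s)=\lambda^m\theta^{-m/2}\tilde F_m(s)$. We test this function with $\theta^{-m/2}G(\cdot/\theta)$, whose norm dual to $\|\cdot\|_S$ is at most $c\,\theta^{-pm}$. The Cauchy–Schwarz inequality gives

$$
\|\Psi_\ell[0]\|\ge c\,\lambda^\nu\theta^{p\nu}\ge c'\lambda^\nu\theta^{(p+1/2)\nu}\|\ell\| ,
$$

which is (22).

By (7), the truncation error for these times is at most $c\,\varepsilon\lambda^{2N}\theta^{2N+2}$, uniformly in $N$. If (21) holds, this is smaller than the bound (22) once $\varepsilon$ is small enough. We fix such an $\varepsilon$.

#### 4.1.2. Times $t\ge\varepsilon/\lambda^2$

At $\lambda=0$, the generator $\mathbf L_N^{(0)}$ is normal. Its level-zero eigenvalues are purely imaginary, and all others lie in a region $\operatorname{Re}z\le-\gamma_0$, $|\operatorname{Im}z|\le c|\operatorname{Re}z|$. We surround the former by small circles and the latter by the boundary of a wider such region with $\operatorname{Re}z\le-\gamma_0/2$. On these contours, $(\mathbf n+1)(z-\mathbf L_N^{(0)})^{-1}$ is bounded independently of $N$.

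The resolvent expansion in $\lambda$ therefore converges uniformly in $N$. Block diagonalization with respect to the contours [22] is achieved by a transformation $\mathbb I+O(\lambda)$, and the first order vanishes because it changes the level. For $t\ge1$ and uniformly in $N\ge1$, we obtain

$$
\Lambda_N(t)=e^{-itH^\times}e^{\lambda^2t\,\mathcal G_\lambda}+O\big(\lambda\|e^{\lambda^2t\,\mathcal G_\lambda}\|\big)+O(e^{-\gamma_0t/2}), \tag{23}
$$

where $\mathcal G_\lambda=\mathcal G+O(\lambda)$ commutes with $H^\times$. With $Q_a(s)=\sum_\omega e^{-i\omega s}Q_{a,\omega}$, the second order is the Davies generator [23]

$$
\mathcal G\varrho=-i[H_{\rm LS},\varrho]+\sum_{\omega,a,a'}S_{aa'}(\omega)\Big(Q_{a',\omega}\varrho\,Q_{a,\omega}^\dagger-\tfrac12\{Q_{a,\omega}^\dagger Q_{a',\omega},\varrho\}\Big),
$$

with a Lamb shift $H_{\rm LS}\in\mathfrak A$.

The $Q_{a,\omega}$ generate $\mathfrak A$, and $S(\omega)>0$. Expanding in quantum jumps thus shows that the Kraus operators of $e^{\varepsilon\mathcal G}$ span $\mathfrak A$. Hence, for some $0<\delta<1$,

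$$
e^{\varepsilon\mathcal G}=\delta\,\mathcal R+(1-\delta)\,\mathcal E,\qquad
\mathcal R\varrho=\sum_\alpha\frac{\mathbb I_\alpha}{d_\alpha}\operatorname{tr}(\mathbb I_\alpha\varrho),
$$

where $\mathcal E$ is CP and conserves the block traces.

This has two consequences. First, $e^{s\mathcal G}-\delta\mathcal R$ is CP for all $s\ge\varepsilon$, so the coefficient matrices of $e^{s\mathcal G}$ are uniformly positive definite. Second, $e^{\varepsilon\mathcal G}$ strictly contracts the trace norm of operators with vanishing block traces. The zero eigenvalue of $\mathcal G$ therefore has algebraic multiplicity equal to the number of blocks, and all other eigenvalues have negative real part.

Since $\mathbf L_N$ conserves the block traces, the kernel of $\mathcal G_\lambda$ has at least this dimension. For small $\lambda$, the zero eigenvalue can then neither split nor acquire a Jordan block. It follows that $e^{s\mathcal G_\lambda}\to e^{s\mathcal G}$ uniformly in $s\ge0$ and $N$. The unitary factor in (23) does not change the eigenvalues of the coefficient matrix. Thus $\chi_N(t)>0$ for all $t\ge\varepsilon/\lambda^2$ and small $\lambda$, which proves (iii).

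### 4.2. Absence of a universal depth

The dependence on the system in (i) and (iii) cannot be removed.

**(iv)** *Consider a single bath with $\operatorname{Im}C\not\equiv0$, and fix $N\ge1$. There is a two-level system for which $\Lambda_N(t)$ is not positive at some time. There is also a finite system for which $\Lambda_N(t)$ is not CP at some time for any sufficiently small $\lambda>0$.*

To prove this, take $H=0$ and $Q=\operatorname{diag}(q_1,\dots,q_d)$. Then $\Lambda_N(t)$ multiplies the matrix element $\varrho_{ij}$ by $F(q_i,q_j)$, where $F$ is entire and $F(q,q)=1$. The map is CP if and only if the matrix $F(q_i,q_j)$ is positive semi-definite.

Consider $f(x)=F(x+\frac12,x-\frac12)$. For these arguments, $\mathcal L_0$ and $\Phi_k$ do not depend on $x$, and $\Theta_k$ is affine in $x$. Rescaling each level by the corresponding power of $|x|^{1/2}$ gives a generator of norm $O(|x|^{1/2})$. Thus $f$ is entire of order at most $1/2$.

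By (6), an arc contributes $-\operatorname{Re}C-2ix\operatorname{Im}C$. Since $\operatorname{Im}C$ has a fixed sign for small positive times,

$$
f'(0)=-2i\,(1+O(t))\int_0^t\!ds\int_0^s\!ds'\operatorname{Im}C(s-s')\ne0
$$

for small $t>0$. By the Phragmén–Lindelöf theorem, a non-constant entire function of order below one is unbounded on the real axis. Hence $|f(x)|>1$ for some real $x$, which gives the two-level system.

The kernel $F(q,q')=\sum_{jk}F_{jk}q^jq'^k$ is therefore not positive semi-definite. Some finite block $(F_{jk})_{0\le j,k<d}$ must have a negative eigenvalue. For $Q=\lambda\operatorname{diag}(0,\dots,d-1)$, the matrix $F(q_i,q_j)$ is congruent to the matrix of its divided differences, which converges to this block as $\lambda\to0$. This proves the second claim.

### 4.3. Example: the spin-boson model

The spin-boson HEOM examined in [8] is the depth-one truncation of (1) with $H=\Omega\sigma_z/2$, $Q=\sigma_x$, $\Gamma=0$ and the high-temperature correlation function $C(t)=\Delta^2(1-i\beta\gamma/2)e^{-\gamma t}$. It was found there that an eigenvalue of the coefficient matrix behaves as $-\beta^2\gamma^2\Delta^2\Omega^2t^4/144$.

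Adding levels does not remove this violation. In the interaction picture and the Pauli basis, the terms with one arc give

$$
\chi_{xx}\simeq\Delta^2t^2,\qquad
\chi_{yy}\simeq\frac{\Delta^2\Omega^2t^4}{4},\qquad
|\chi_{xy}|^2\simeq\Delta^4\Omega^2t^6\Big(\frac14+\frac{\beta^2\gamma^2}{144}\Big),
$$

up to relative errors $O(t)$. Each $\sigma_y$ component requires a factor $\sin\Omega s$. Terms with more arcs therefore change $\chi_{xx}$, $\chi_{xy}$ and $\chi_{yy}$ only at orders $t^4$, $t^5$ and $t^6$, respectively. At every depth $N\ge1$, we thus find

$$
\chi_{xx}\chi_{yy}-|\chi_{xy}|^2=-\frac{\beta^2\gamma^2\Delta^4\Omega^2}{144}\,t^6+O(t^7).
$$

The criterion identifies both the cause and a remedy. If white noise is included, the spectrum is

$$
S(\omega)=\Gamma+\frac{2\Delta^2\gamma\,(1+\beta\omega/2)}{\gamma^2+\omega^2}.
$$

For $\Gamma=0$ it is negative at $\omega<-2/\beta$, as a result of the high-temperature approximation. Its minimum is $\Gamma-\Gamma_c$, with

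$$
\Gamma_c=\frac{\Delta^2}{\gamma}\Big(\sqrt{1+\beta^2\gamma^2/4}-1\Big).
$$

For $\Gamma>\Gamma_c$, all sufficiently deep truncations are CP at all times by (i), for any coupling strength. For $\Gamma<\Gamma_c$, statement (ii) provides a two-level system for which every depth $N\ge1$ fails.

For $\Omega\ne0$, the operators $\sigma_x$, $\sigma_y$ and $\sigma_z$ first appear at weights $1$, $3$ and $4$, so that $\nu=4$. For $\Gamma>\Gamma_c$ we have $p=0$, and depth four suffices at weak coupling.

The same depth suffices for weakly damped exciton models of any size, with $Q_a=|a\rangle\langle a|$, non-zero couplings $H_{aa'}$ between all sites, and the baths of section 2.6. There, $Q_a[H,Q_{a'}]=H_{aa'}|a\rangle\langle a'|$ for $a\ne a'$, so that $\nu\le4$.

## 5. Conclusion

For the hierarchies of Gaussian bosonic baths, a strictly positive noise spectrum guarantees that every sufficiently deep truncation defines exact quantum channels at all times. No modification of the equations and no search for a certificate are needed. A spectrum with a negative value, in contrast, produces violations that no depth can repair. This provides, for deep hierarchies, a criterion of the kind that the Lindblad theorem provides without memory.

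The explicit depth (21) is restricted to weak coupling, and at strong coupling we have shown only that $N_0$ is finite. The certificates of [8] thus remain useful for a prescribed shallow hierarchy. Spectra with real zeros are covered only on bounded time intervals. Spectra with identically vanishing determinant, closures by terminators and fermionic baths are left open.

## Appendix A. The semigroup of the infinite hierarchy

Let $\boldsymbol\varrho(s)=e^{\gamma_0s\mathbf n/2}\,\mathbf U_N(s)\boldsymbol\varrho(0)$. From (4) and $\|\mathbf b_k\boldsymbol\varrho\|\le\|\mathbf n^{1/2}\boldsymbol\varrho\|$, we get

$$
\frac{d}{ds}\|\boldsymbol\varrho\|^2\le-\gamma_0\|\mathbf n^{1/2}\boldsymbol\varrho\|^2+c\,e^{\gamma_0s/2}\|\mathbf n^{1/2}\boldsymbol\varrho\|\,\|\boldsymbol\varrho\|+c\|\boldsymbol\varrho\|^2\le c'e^{\gamma_0s}\|\boldsymbol\varrho\|^2 ,
$$

uniformly in $N$. The adjoint propagator obeys the same estimate. Using $\mathbf U_N(t)=\mathbf U_N(t/2)^2$, we can write

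$$
\mathbf U_N(t)=e^{-\gamma_0t\mathbf n/4}\,\mathbf B_N(t)\,e^{-\gamma_0t\mathbf n/4},
$$

with $\mathbf B_N(t)$ bounded uniformly in $N$ on bounded time intervals.

On a vector of level $l$, the $j$th order of the Dyson series in the level-changing terms is bounded by $e^{ct}(ct)^j\sqrt{(l+j)!/l!}\,/j!$. It is independent of $N$ once $N\ge l+j$. Hence $\mathbf U_N(t)$ converges on such vectors, uniformly on bounded time intervals. Together with the uniform bound, this defines a strongly continuous semigroup $e^{t\mathbf L}$.

It also follows that $\mathbf B_N(t)$ converges weakly. For $t>0$, the operator $e^{-\gamma_0t\mathbf n/4}$ is compact, so $\mathbf U_N(t)$ converges in norm and its limit is compact.

## Appendix B. Proof of property (b)

Let $\mathcal D$ be the space of extended states for which all norms $\|R^{\mathbf n}\boldsymbol\varrho\|$ with $R\ge1$ are finite. The ladder operators and $\mathbf L$ act continuously on $\mathcal D$.

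Conjugation with $R^{\mathbf n}$ replaces $(\Phi_k,\Theta_k)$ by $(\Phi_k/R,R\Theta_k)$ and leaves $S$ unchanged. Appendix A and section 3.1 therefore apply in each of these norms, and $e^{t\mathbf L}$ is bounded in each of them uniformly in $t$. Taking $N\to\infty$ in the integrated equation of motion gives $(e^{s\mathbf L}-\mathbb I)/s\to\mathbf L$ on $\mathcal D$. Since $\mathbf P=\lim e^{\tau\mathbf L}$, Fatou's lemma gives $\mathbf P\mathcal D\subseteq\mathcal D$. As $\mathcal D$ is dense and $\mathbf P$ has finite rank, the whole range of $\mathbf P$ lies in $\mathcal D$.

The commutators $[\mathbf b_k,\mathbf L]=-\gamma_k\mathbf b_k+\Theta_k$ and $[\mathbf L,\mathbf b_k^\dagger]=-\gamma_k\mathbf b_k^\dagger+\Phi_k$ imply, on $\mathcal D$,

$$
\begin{aligned}
\mathbf b_ke^{t\mathbf L}&=e^{-\gamma_kt}e^{t\mathbf L}\mathbf b_k+\int_0^te^{-\gamma_ks}e^{s\mathbf L}\Theta_ke^{(t-s)\mathbf L}\,ds,\\
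e^{t\mathbf L}\mathbf b_k^\dagger&=e^{-\gamma_kt}\mathbf b_k^\dagger e^{t\mathbf L}+\int_0^te^{-\gamma_ks}e^{(t-s)\mathbf L}\Phi_ke^{s\mathbf L}\,ds .
\end{aligned} \tag{B.1}
$$

We multiply these identities by $e^{-t\mathbf L}\mathbf P$ from the right and left, respectively, and let $t\to\infty$. This gives

$$
\begin{aligned}
\mathbf b_k\mathbf P&=\int_0^\infty e^{-\gamma_ks}e^{s\mathbf L}\Theta_k\,e^{-s\mathbf L}\mathbf P\,ds,\\
\mathbf P\mathbf b_k^\dagger&=\int_0^\infty e^{-\gamma_ks}e^{-s\mathbf L}\mathbf P\,\Phi_ke^{s\mathbf L}\,ds .
\end{aligned} \tag{B.2}
$$

Here $e^{-s\mathbf L}\mathbf P$ is a linear combination of operators $e^{t\mathbf L}\mathbf P$ with $t\ge0$.

Let $\mathcal V$ be the span of all $\mathbf X\mathbf W\mathbf P$. It is finite-dimensional, and hence closed under limits and convergent integrals.

The space $\mathcal V$ does not grow if ladder operators are admitted in words. This follows by induction on their number. We move a factor $\mathbf b_k$ to the right, or a factor $\mathbf b_k^\dagger$ to the left, using (B.1) and the canonical commutation relations. All additional terms contain fewer ladder operators. At the end of the word, the factor is removed by (B.2) or by $\boldsymbol\Pi_0\mathbf b_k^\dagger=0$.

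By differentiation, $\mathbf L$ may be admitted as well. By (2) and (4), so may $H^\times$. Its repeated commutators with $Q_a^L$ and $Q_a^R$ then generate all left and right multiplications by elements of $\mathfrak A$.

Finally, $\boldsymbol\Pi_0=\sum_j(-1)^j\binom{\mathbf n}{j}$. The partial sums are bounded by $2^{\mathbf n}$, so the series converges on $\mathcal D$, and $\boldsymbol\Pi_0$ may be admitted. Multiplying it by ladder operators gives every $|n)(n'|$.

Thus $\mathcal V$ contains $\mathbf X\,[Y_1^LY_2^R\otimes|n)(n'|]\,\mathbf P$ for all $Y_1,Y_2\in\mathfrak A$. The operators in brackets span all operators on finitely many levels that preserve the sectors. They include $\boldsymbol\Pi_N\mathbf B\boldsymbol\Pi_N$ in their span, and the limit $N\to\infty$ proves (b).

## References

[1] Lindblad G 1976 *Commun. Math. Phys.* **48** 119

[2] Gorini V, Kossakowski A and Sudarshan E C G 1976 *J. Math. Phys.* **17** 821

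[3] Tanimura Y and Kubo R 1989 *J. Phys. Soc. Jpn.* **58** 101

[4] Tanimura Y 2020 *J. Chem. Phys.* **153** 020901

[5] Dunn I S, Tempelaar R and Reichman D R 2019 *J. Chem. Phys.* **150** 184109

[6] Krug M and Stockburger J 2023 *Eur. Phys. J. Spec. Top.* **232** 3219

[7] Gatto S, Rudge S L, Hou B, Rabani E and Thoss M 2026 arXiv:2609.35484

[8] Witt B, Rudnicki Ł, Tanimura Y and Mintert F 2017 *New J. Phys.* **19** 013007 (arXiv:1506.03638)

[9] Diósi L and Ferialdi L 2014 *Phys. Rev. Lett.* **113** 200403

[10] Müller K and Strunz W T 2026 arXiv:2604.06466

[11] Vadimov V 2026 arXiv:2604.22568

[12] Xu M, Vadimov V, Stockburger J T and Ankerhold J 2026 arXiv:2601.02160

[13] Feynman R P and Vernon F L 1963 *Ann. Phys.* **24** 118

[14] van Wonderen A J and Suttorp L G 2013 *Europhys. Lett.* **102** 60001

[15] Reimer V and Wegewijs M R 2019 *SciPost Phys.* **7** 012

[16] Ishizaki A and Tanimura Y 2005 *J. Phys. Soc. Jpn.* **74** 3131

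[17] Spohn H 1977 *Lett. Math. Phys.* **2** 33

[18] Frigerio A 1978 *Commun. Math. Phys.* **63** 269

[19] Engel K-J and Nagel R 2000 *One-Parameter Semigroups for Linear Evolution Equations* (New York: Springer) section V.3

[20] Ryll-Nardzewski C 1957 *Colloq. Math.* **4** 149

[21] Hörmander L 1967 *Acta Math.* **119** 147

[22] Kato T 1976 *Perturbation Theory for Linear Operators* 2nd edn (Berlin: Springer) chapter II

[23] Davies E B 1974 *Commun. Math. Phys.* **39** 91
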